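\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A pointwise proof of the boundary regularity of aggregation patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec1}

The aggregation equation with Newtonian potential is the gradient counterpart of the planar vorticity equation. Both have patch solutions, in which the density is a multiple of the indicator function of a moving domain. The weak theory is due to Yudovich \cite{Y} for vorticity and to Bertozzi, Laurent and L\'eger \cite{BLL} for aggregation. It moves the domain by a flow of H\"older homeomorphisms, and so leaves open whether a smooth boundary stays smooth. For vortex patches this was proved by Chemin \cite{Ch}, and other proofs were found by Bertozzi and Constantin \cite{BC}, Serfati \cite{S} and Radu \cite{R}.

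For aggregation patches, persistence of $C^{1+\gamma}$ regularity in every dimension is a theorem of Bertozzi, Garnett, Laurent and Verdera \cite{BGLV}. They solve the contour dynamics equation for a short time, build a defining function whose gradient does not jump across the boundary, and continue the solution by means of a commutator estimate in H\"older spaces. Cantero, Mateu, Orobitg and Verdera \cite{CMOV} extended this scheme to odd kernels homogeneous of degree $1-d$, and Verdera \cite{V} gave a different proof of their result in the plane. Bae and Kelliher \cite{BK} proved a more general theorem on striated regularity.

Here we give a short proof of the theorem of \cite{BGLV}. It needs no local existence theory for smooth patches, no evolving defining function, no commutator and no derivative of the flow. We follow a single boundary particle of the weak solution and measure, by one number, how far the patch is from a half-space through that particle. One lemma on the velocity, involving only absolutely convergent integrals, gives a Gr\"onwall inequality for this number.

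Some of the ideas have earlier sources. The cancellation of even kernels on hemispheres, the logarithmic bound that it yields and the resulting double exponential estimate come from \cite{BC}, and appear in $\R^d$ in \cite{BGLV}. Proving H\"older regularity one point at a time, by comparison with a flat model at all scales, is customary in elliptic theory (see, for example, \cite{Ca}). Finally, Cantero and Maga\~na \cite{CM} observed in the plane that, because $\nabla N(z)$ is parallel to $z$, the most singular term in the motion of the boundary is tangential. Starting from the theorem of \cite{BGLV}, they deduced that $C^2$ regularity persists. Our use of the Poisson kernel is another form of that phenomenon.

\subsection{The main result}

Fix $d\ge2$ and $0<\gamma<1$. Let $N$ be the fundamental solution of the Laplacian, let $\omega_{d-1}$ be the area of the unit sphere $\Sph^{d-1}$, and put
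$$
K(z)=-\nabla N(z)=-\frac{z}{\omega_{d-1}|z|^d}.
$$
The patch problem for the aggregation equation is
\begin{equation}\label{agg}
\partial_t\rho+\dv(\rho v)=0,\qquad v=K*\rho,\qquad \rho(\cdot,0)=\chi_{D_0}.
\end{equation}
By a $C^{1+\gamma}$ domain we mean a bounded domain which, near each boundary point and in suitable orthonormal coordinates, is the region below the graph of a $C^{1+\gamma}$ function.

\begin{theorem}[\cite{BGLV}]\label{main1}
For every $C^{1+\gamma}$ domain $D_0$ there are $C^{1+\gamma}$ domains $D_t$, $0\le t<1$, such that $\rho(\cdot,t)=(1-t)^{-1}\chi_{D_t}$ is a weak solution of \eqref{agg}.
\end{theorem}

As in \cite{BGLV}, we change the time scale and work with
\begin{equation}\label{transport}
\partial_t\rho+v\cdot\nabla\rho=0,\qquad v=K*\rho,\qquad \rho(\cdot,0)=\chi_{D_0}.
\end{equation}
Since $\dv v=-\rho$, the weak form of this equation is $\partial_t\rho+\dv(\rho v)=-\rho^2$. If $s\mapsto\chi_{D_s}$ solves it, then the chain rule and the identity $\chi_{D_s}^2=\chi_{D_s}$ show that $e^s\chi_{D_s}$, with $s=-\log(1-t)$, solves \eqref{agg}. So it is enough to prove the next statement, which also covers negative times.

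\begin{theorem}[\cite{BGLV}]\label{main2}
For every $C^{1+\gamma}$ domain $D_0$ there are $C^{1+\gamma}$ domains $D_t$, $t\in\R$, such that $\rho(\cdot,t)=\chi_{D_t}$ is a weak solution of \eqref{transport}.
\end{theorem}

Connectedness plays no role, so the proof applies equally to finite unions of $C^{1+\gamma}$ domains with disjoint closures. It also bounds the H\"older seminorm of the unit normal to $\partial D_t$; see \eqref{normalbound}.

\subsection{Outline of the paper}

In Section \ref{sec2} we define flatness at a point and reduce Theorem \ref{main2} to Theorem \ref{prop}, which says that flatness is carried along each trajectory. Section \ref{sec3} contains the velocity estimate and Section \ref{sec4} the Gr\"onwall argument. These two sections are the core of the proof. Two known facts are also used: the description of $C^{1+\gamma}$ domains by flatness, and the existence of the weak solution. To keep the paper self-contained we prove them in Sections \ref{sec5} and \ref{sec6}.

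Let us single out the property of $K$ that makes a pointwise argument possible. Write $z=(z',z_d)\in\R^{d-1}\times\R$. The function $-2K_d$ is the Poisson kernel of the upper half-space and is odd in $z_d$. Hence, for $h\ne0$,
\begin{equation}\label{poisson}
\int_{\R^{d-1}}K_d(z',h)\,dz'=-\frac12\sgn h,\qquad \int_{\R^{d-1}}|K_d(z',h)|\,dz'=\frac12 .
\end{equation}
Thus any subset of the slab $\{|z_d|\le w\}$, however rough, induces a vertical velocity of size at most $w$. For the Biot--Savart kernel, a subset of diameter $r\gg w$ can induce a vertical velocity of order $w\log(r/w)$. For this reason our proof does not cover vortex patches or the general kernels of \cite{CMOV}.

\section{A Flow of Flat Sets}\label{sec2}

For $D\subset\R^d$ let $\lambda_D=2\chi_D-1$, which equals $1$ on $D$ and $-1$ elsewhere. Let $q>0$, $\eps\ge0$, and let $n$ be a unit vector. We call $D$ \emph{$(q,\eps)$-flat at $x$, with normal $n$}, if
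\begin{equation}\label{flat}
\lambda_D(x+y)\;n\cdot y\le q\,(|y|+\eps)^{1+\gamma},\qquad y\in\R^d.
\end{equation}
This means that $D-x$ and the half-space $\{n\cdot y<0\}$ differ only at points where $|n\cdot y|\le q(|y|+\eps)^{1+\gamma}$. When $\eps=0$ we simply say \emph{$q$-flat}. The reason for allowing $\eps>0$ is that every set is $(\eps^{-\gamma},\eps)$-flat, at every point and with every normal. The quantity we estimate is therefore finite from the start, and this takes the place of a local existence theorem.

The two known facts are as follows.

\begin{lemma}\label{geom}
A bounded domain $D$ is a $C^{1+\gamma}$ domain if and only if, for some $q$, it is $q$-flat at every point of $\partial D$. In that case the normals satisfy
\begin{equation}\label{holder}
|n(x)-n(y)|\le 10\,q\,|x-y|^\gamma,\qquad x,y\in\partial D.
\end{equation}
\end{lemma}

\begin{lemma}[see \cite{BLL}]\label{weak}
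Let $D_0$ be a bounded open set with $|\partial D_0|=0$. There are homeomorphisms $X_t$ of $\R^d$ onto itself, $t\in\R$, such that $D_t=X_t(D_0)$ and $v(\cdot,t)=K*\chi_{D_t}$ have the following properties.
\begin{enumerate}
\item[(a)] $|D_t|\le e^{|t|}|D_0|$, the map $t\mapsto\chi_{D_t}$ is continuous into $L^1(\R^d)$, and it is a weak solution of \eqref{transport}.
\item[(b)] $v$ is continuous, and for every $\alpha\in\R^d$
$$
\frac{d}{dt}X_t(\alpha)=v(X_t(\alpha),t),\qquad X_0(\alpha)=\alpha.
$$
\end{enumerate}
\end{lemma}

We refer to $X_t$ as the Yudovich flow. In the next theorem no smoothness of $\partial D_0$ is assumed away from the point $\alpha$.

\begin{theorem}\label{prop}
Let $D_0$, $X_t$ and $D_t$ be as in Lemma \ref{weak}, and let $T>0$ and $q_0\ge2$. If $D_0$ is $q_0$-flat at $\alpha$, then for $|t|\le T$ the set $D_t$ is $q_0^{\exp(C|t|)}$-flat at $X_t(\alpha)$. The constant $C$ depends only on $d$, $\gamma$, $T$ and $|D_0|$.
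\end{theorem}

Theorem \ref{main2} follows at once. By Lemma \ref{geom}, a $C^{1+\gamma}$ domain $D_0$ is $q_0$-flat at all of its boundary points, for some $q_0\ge2$. As $X_t$ is a homeomorphism of $\R^d$, the set $D_t$ is a bounded domain with boundary $X_t(\partial D_0)$. By Theorem \ref{prop} it is flat at all of its boundary points, with one constant. By Lemma \ref{geom} it is a $C^{1+\gamma}$ domain, and its exterior unit normal $n_t$ satisfies
\begin{equation}\label{normalbound}
|n_t(x)-n_t(y)|\le 10\,q_0^{\exp(C|t|)}\,|x-y|^\gamma,\qquad x,y\in\partial D_t,\quad |t|\le T.
\end{equation}

\section{The velocity near a flat point}\label{sec3}

We have $|\nabla^jK(z)|\le C|z|^{1-d-j}$ for $j=0,1,2$. The matrix
$$
\nabla K(z)=\frac{d\,z\otimes z-|z|^2I}{\omega_{d-1}|z|^{d+2}}
$$
is symmetric, is even in $z$, and has mean zero on spheres centered at the origin. Being even, it has mean zero on their hemispheres as well.

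\begin{lemma}\label{key}
Let $q\ge2$ and $\eps>0$. Let $D$ be a bounded measurable set, with $|D|\le M$, which is $(q,\eps)$-flat at $x$ with normal $n$. Put
$$
v=K*\chi_D,\qquad A=\int_{D\setminus B(x,\eps)}\nabla K(x-z)\,dz.
$$
Then for every $y\in\R^d$, with $r=|y|+\eps$,
\begin{equation}\label{log}
|A|\le C\log q,\qquad |v(x+y)-v(x)|\le C\,r\log q,
\end{equation}
and
\begin{equation}\label{normal}
\bigl|n\cdot\bigl(v(x+y)-v(x)-Ay\bigr)\bigr|\le C\bigl(q\,r^{1+\gamma}+|n\cdot y|\bigr),
\end{equation}
where $C$ depends only on $d$, $\gamma$ and $M$.
\end{lemma}

\begin{proof}
Since $K$ commutes with rotations, we may take $x=0$ and $n=e_d$. Write $B_a=B(0,a)$, let $H=\{z_d<0\}$, and let $E$ be the symmetric difference of $D$ and $H$. By flatness,
\begin{equation}\label{E}
|z_d|\le q(|z|+\eps)^{1+\gamma},\qquad z\in E.
\end{equation}
If $\theta\in\Sph^{d-1}$, $\tau\ge\eps$ and $\tau\theta\in E$, this gives $|\theta_d|\le4q\tau^\gamma$. So, with $\sigma$ the surface measure,
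\begin{equation}\label{thin}
\sigma\{\theta\in\Sph^{d-1}:\tau\theta\in E\}\le Cq\,\tau^\gamma,\qquad \tau\ge\eps.
\end{equation}

We begin with \eqref{log}. For $a>0$ put $A_a=\int_{D\setminus B_a}\nabla K(z)\,dz$, so that $A=A_\eps$. Splitting the integral at $|z|=1$ and using only the size of $\nabla K$ and $|D|\le M$, we get
\begin{equation}\label{size}
|A_a|\le C\bigl(1+\log^+(1/a)\bigr).
\end{equation}
The integral of $\nabla K$ over $H\cap(B_b\setminus B_a)$ vanishes, so \eqref{thin} yields
\begin{equation}\label{AaAb}
|A_a-A_b|\le\int_{E\cap(B_b\setminus B_a)}|\nabla K|\le Cq\int_a^b\tau^{\gamma-1}\,d\tau\le Cq\,b^\gamma,\qquad \eps\le a\le b.
\end{equation}
It follows that $|A_a|\le C\log q$ for all $a\ge\eps$. Indeed, for $a\ge q^{-1/\gamma}$ this is a consequence of \eqref{size}, and for smaller $a$ we add \eqref{AaAb} with $b=q^{-1/\gamma}$.

Now fix $y$ and write
\begin{equation}\label{G}
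v(y)-v(0)-A_{2r}\,y=\int_DG(z)\,dz,
\end{equation}
where
$$
G(z)=K(y-z)-K(-z)-\chi_{\{|z|\ge2r\}}\,\nabla K(z)\,y .
$$
Taylor's formula gives $|G(z)|\le Cr^2|z|^{-d-1}$ for $|z|\ge2r$, while $\int_{B_{2r}}|G|\le2\int_{B_{3r}}|K|=6r$. Therefore
\begin{equation}\label{GL1}
\int_{\R^d}|G|\le Cr,
\end{equation}
and \eqref{log} is proved.

We pass to \eqref{normal}. By \eqref{AaAb} we have $|(A_{2r}-A)y|\le Cq\,r^{1+\gamma}$, so it suffices to bound the last component of \eqref{G}. We have
$$
\Bigl|\int_DG_d\Bigr|\le\int_{E\setminus B_{2r}}|G_d|+\int_{E\cap B_{2r}}|G_d|+\Bigl|\int_HG_d\Bigr|=I_1+I_2+I_3.
$$
By \eqref{thin} and the decay of $G$, and because $\gamma<1$,
$$
I_1\le Cq\,r^2\int_{2r}^\infty\tau^{\gamma-2}\,d\tau\le Cq\,r^{1+\gamma}.
$$
By \eqref{E}, the set $E\cap B_{2r}$ lies in the slab $\{|z_d|\le w\}$ with $w=q(3r)^{1+\gamma}$. Hence \eqref{poisson} gives
$$
I_2\le\int_{|z_d|\le w}\bigl(|K_d(y-z)|+|K_d(-z)|\bigr)\,dz=2w\le18\,q\,r^{1+\gamma}.
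$$
In $I_3$ we integrate first over the hyperplanes $\{z_d=h\}$, as \eqref{GL1} allows. For $j<d$ the function $\partial_jK_d$ is odd in $z_j$ and contributes nothing. Thus, by \eqref{poisson}, for almost every $h$
$$
\int_{\R^{d-1}}G_d(z',h)\,dz'=\frac{\sgn(h-y_d)-\sgn h}{2}-y_d\,m(h),
\qquad m(h)=\int_{|(z',h)|\ge2r}\partial_dK_d(z',h)\,dz'.
$$
The fraction has norm $|y_d|$ in $L^1(dh)$. For $|h|>2r$ the integral $m(h)$ runs over all of $\R^{d-1}$, and differentiating \eqref{poisson} in $h$ shows that it vanishes. For $|h|\le2r$,
$$
|m(h)|\le C\int_{\R^{d-1}}\max(|z'|,r)^{-d}\,dz'\le C/r .
$$
Consequently $I_3\le C|y_d|$, and \eqref{normal} follows.
\end{proof}

\section{Proof of Theorem \ref{prop}}\label{sec4}

We treat $0\le t\le T$. The estimates below bound absolute values of time derivatives, so they apply to negative times as well. In this section a dot denotes $d/dt$.

Fix $\eps>0$ and put
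$$
x(t)=X_t(\alpha),\qquad A(t)=\int_{D_t\setminus B(x(t),\eps)}\nabla K(x(t)-z)\,dz.
$$
The matrix $A(t)$ is symmetric. It is continuous in $t$ by Lemma \ref{weak}, because the truncated kernel is bounded. Let $p$ solve the linear equation $\dot p=-Ap$, with $p(0)$ the normal with which $D_0$ is $q_0$-flat at $\alpha$. Then $p$ never vanishes, and the unit vector $n=p/|p|$ satisfies
\begin{equation}\label{n}
\dot n=-An+(n\cdot An)\,n.
\end{equation}

For each $\beta\in\R^d\setminus\{\alpha\}$ define the $C^1$ functions
$$
y(t)=X_t(\beta)-x(t),\qquad r(t)=|y(t)|+\eps,\qquad
f_\beta(t)=\lambda_{D_0}(\beta)\,\frac{n(t)\cdot y(t)}{r(t)^{1+\gamma}},
$$
and set
$$
q(t)=\max\Bigl\{q_0,\ \sup_{\beta\ne\alpha}f_\beta(t)\Bigr\}.
$$
By hypothesis $f_\beta(0)\le q_0$. The function $q$ is lower semicontinuous, and it is bounded since $|f_\beta|\le\eps^{-\gamma}$. As $X_t$ is onto and $\lambda_{D_t}(X_t(\beta))=\lambda_{D_0}(\beta)$, the set $D_t$ is $(q(t),\eps)$-flat at $x(t)$ with normal $n(t)$. So Lemma \ref{key} applies at each time, with $M=e^T|D_0|$.

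We have $\dot y=v(x+y,t)-v(x,t)$. By \eqref{n} and the symmetry of $A$,
$$
\frac{d}{dt}(n\cdot y)=n\cdot(\dot y-Ay)+(n\cdot An)(n\cdot y).
$$
Hence \eqref{log} and \eqref{normal} give
$$
\Bigl|\frac{d}{dt}(n\cdot y)\Bigr|\le Cq\,r^{1+\gamma}+C\,|n\cdot y|\log q,
\qquad |\dot r|\le|\dot y|\le C\,r\log q,
$$
and so
$$
|\dot f_\beta|\le Cq+C\,|f_\beta|\log q.
$$
Whenever $f_\beta>0$ we have $|f_\beta|\le q$, and then $|\dot f_\beta|\le Cq\log q$. Integrating the derivative of the positive part of $f_\beta$ and taking the supremum over $\beta$, we obtain
$$
q(t)\le Q(t):=q_0+C\int_0^tq(s)\log q(s)\,ds.
$$
The function $Q$ is Lipschitz, and $\frac{d}{dt}\log Q\le C\log Q$ almost everywhere. By Gr\"onwall's lemma, $q(t)\le Q(t)\le q_0^{\exp(Ct)}$, with $C$ independent of $\eps$.

Thus, for fixed $t$ and every $\eps>0$, the set $D_t$ is $(q_0^{\exp(Ct)},\eps)$-flat at $x(t)$, with a normal that depends on $\eps$. Choose a sequence $\eps\to0$ along which these normals converge, and pass to the limit in \eqref{flat}. This proves the theorem. \qed

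\section{Flat domains are $C^{1+\gamma}$ domains}\label{sec5}

We prove Lemma \ref{geom}. Let $D$ be a $C^{1+\gamma}$ domain. By compactness there are $\delta>0$ and $q\ge\delta^{-\gamma}$ with the following property. In each ball $B(x,\delta)$, $x\in\partial D$, the set $D$ is given in suitable coordinates by $g(z):=z_d-\varphi(z')<0$, where $\nabla\varphi$ has $\gamma$-H\"older seminorm at most $q$. Since $g(x)=0$ and $\lambda_D\,g\le0$,
$$
\lambda_D(x+y)\,\nabla g(x)\cdot y\le|g(x+y)-\nabla g(x)\cdot y|\le q|y|^{1+\gamma},\qquad |y|<\delta.
$$
Dividing by $|\nabla g(x)|\ge1$ gives \eqref{flat} with $\eps=0$ for $|y|<\delta$. For $|y|\ge\delta$ it holds because $q|y|^\gamma\ge1$.

Conversely, let $D$ be $q$-flat at each $x\in\partial D$, with normal $n(x)$. A boundary point lies outside $D$ and is a limit of points of $D$, so
\begin{equation}\label{two}
|n(x)\cdot(y-x)|\le q|y-x|^{1+\gamma},\qquad x,y\in\partial D.
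\end{equation}
To prove \eqref{holder}, put $r=|x-y|$ and $a=|n(x)-n(y)|$, and suppose $a>0$. The unit vector $e=(n(x)-n(y))/a$ satisfies $n(x)\cdot e=a/2=-n(y)\cdot e$. Let $z=x+re$. If $z\in D$, flatness at $x$ gives $ar/2\le qr^{1+\gamma}$. If $z\notin D$, flatness at $y$ and \eqref{two} give
$$
ar/2=-n(y)\cdot(z-y)+n(y)\cdot(x-y)\le q(2r)^{1+\gamma}+qr^{1+\gamma}\le5qr^{1+\gamma}.
$$
In both cases \eqref{holder} holds.

Now choose coordinates in which a given boundary point is $0$ and $n(0)=e_d$. Let $Z=\{|z'|<\delta,\ |z_d|\le\delta\}$, with $\delta$ small. By flatness at $0$, the bottom of $Z$ lies in $D$ and its top lies outside $\overline D$, so each vertical segment of $Z$ meets $\partial D$. For $x,y\in\partial D\cap Z$, \eqref{holder} and \eqref{two} give $n_d(x)\ge1/2$ and
$$
|y_d-x_d|\le|n(x)\cdot(y-x)|+|n(x)-e_d|\,|y-x|\le\tfrac12|y-x|,
$$
whence $|y_d-x_d|\le|y'-x'|$. So $\partial D\cap Z$ is the graph of a Lipschitz function $\varphi$ on $\{|z'|<\delta\}$, and $D\cap Z$ is the part of $Z$ below it. By \eqref{two}, $\varphi$ is differentiable everywhere, with
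$$
\partial_j\varphi(x')=-\frac{n_j(x)}{n_d(x)},\qquad x=(x',\varphi(x')),\quad 1\le j\le d-1.
$$
By \eqref{holder} these derivatives are $\gamma$-H\"older continuous. \qed

\section{The Yudovich flow exists}\label{sec6}

Lemma \ref{weak} belongs to the weak theory of \cite{BLL}, which is also the starting point of \cite{BGLV}, and a reader who accepts that theory may skip this section. The proof is a version of the usual compactness argument (compare \cite[Chapter 8]{MB}).

Two estimates are needed. First, splitting the convolution at radius $\|g\|_1^{1/d}$ gives
\begin{equation}\label{sup}
\|K*g\|_\infty\le C\|g\|_1^{1/d}\qquad\text{if } |g|\le1.
\end{equation}
Second, \eqref{size}, \eqref{G} and \eqref{GL1} do not use flatness and remain true with $r=|y|$. They show that $K*\chi_D$ has modulus of continuity $Cr(1+\log^+(1/r))$ whenever $D$ is bounded and $|D|\le M$.

Let $\eta_k\ge0$ be standard mollifiers, and let $t_k$ denote $t$ rounded toward $0$ to a multiple of $1/k$. Define smooth fields $v^k(\cdot,t)$ and their flows $X^k_t$, on one time interval of length $1/k$ after another, by
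$$
v^k(\cdot,t)=K*\eta_k*\chi_{D^k_{t_k}},\qquad D^k_t=X^k_t(D_0).
$$
Since $\dv v^k=-\eta_k*\chi_{D^k_{t_k}}$ takes values in $[-1,0]$, we have $|X^k_t(U)|\le e^{|t|}|U|$ for every open set $U$. Hence on bounded time intervals the $v^k$ are uniformly bounded and uniformly log-Lipschitz. By Osgood's lemma the maps $X^k_t$ and their inverses are equicontinuous in $(x,t)$ on compact sets. Along a subsequence they converge, locally uniformly in $(x,t)$, to homeomorphisms $X_t$ and their inverses. Put $D_t=X_t(D_0)$ and $v(\cdot,t)=K*\chi_{D_t}$.

If $U$ is open and $x\in X_t(U)$, then $x$ belongs to $X_s(U)$ and to $X^k_s(U)$ for $s$ near $t$ and $k$ large. Fatou's lemma gives $|X_t(U)|\le e^{|t|}|U|$, and in particular $X_t(\partial D_0)$ is a null set. Now take $U=D_0$ and $U=\R^d\setminus\overline{D_0}$. We find that $\chi_{D_s}$, as $s\to t$, and $\chi_{D^k_t}$ and $\chi_{D^k_{t_k}}$, as $k\to\infty$, tend to $\chi_{D_t}$ almost everywhere. They also converge in $L^1$, since the sets stay in a fixed ball. Therefore $\dv v^k(\cdot,t)\to-\chi_{D_t}$ in $L^1$. By \eqref{sup}, $v$ is continuous and $v^k(\cdot,t)\to v(\cdot,t)$ uniformly for each $t$. Dominated convergence now lets us pass to the limit in
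$$
\partial_t\chi_{D^k_t}+\dv(\chi_{D^k_t}v^k)=\chi_{D^k_t}\dv v^k,
\qquad
X^k_t(\alpha)=\alpha+\int_0^tv^k(X^k_s(\alpha),s)\,ds,
$$
and we obtain (a) and (b). \qed

\end{document}
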